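\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakq}{\mathfrak{q}}
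\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nrd}{\operatorname{Nrd}}

\begin{document}

\title[The bad primes of genus two curves with CM]{The number and size of the bad primes of genus two curves with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a product of two elliptic curves with complex multiplication by orders in one imaginary quadratic field, and let $\Delta$ be the least common multiple of their discriminants. Bruinier, Yang, and Yu showed that a genus two curve with Jacobian $A$ has a prime of stable bad reduction, and that every such prime is at most $\Delta/4$ and is inert or divides $\Delta$. We prove a converse in the optimal range, for every $A$: an inert prime $p\nmid\Delta$ below $\Delta^{1/2-\eps}$ is bad for almost all of these curves, while one above $\Delta^{1/2+\eps}$ is bad for almost none. Every curve has $O(\Delta^{1/2})$ bad primes, and almost every curve has at least $\Delta^{1/2-\eps}$. For almost all $\Delta$ we also determine the largest bad prime of almost every curve, including the exponent of the second term. The proofs use a form of Linnik's ergodic method in which paths in a Hecke graph are replaced by cubes.
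\end{abstract}

\maketitle

\section{Introduction}

A curve of genus two over $\bar\Q$ whose Jacobian has complex multiplication (CM) can have stable bad reduction, although its Jacobian has good reduction everywhere. This happens exactly where the polarized Jacobian reduces to a product of polarized elliptic curves. We write $S(C)$ for the set of rational primes above which a curve $C$ has stable bad reduction.

If the CM field is biquadratic, the Jacobian is isomorphic to a product $A=E_1\times E_2$, where $E_i$ has CM by an order of discriminant $d_i$ in an imaginary quadratic field $\Bbbk$. Put
\[
\Delta=\operatorname{lcm}(|d_1|,|d_2|),\qquad D=\gcd(|d_1|,|d_2|),\qquad \Delta=t^2D,\qquad N=tD.
\]
Thus $N=D=\Delta$ when the two orders agree. Let $\calC(A)$ be the set of isomorphism classes of genus two curves whose unpolarized Jacobian is $A$. It has $\Delta^{1+o(1)}$ elements.

Extending work of Lorenzo Garc\'ia, Ritzenthaler, and Rodr\'iguez Villegas \cite{GRV}, Bruinier, Yang, and Yu proved the following for $C\in\calC(A)$, see \cite[Theorems 1.1, 1.2, 1.4]{BYY}. The set $S(C)$ is not empty, and its elements are at most $\Delta/4$. Those which do not divide $\Delta$ are inert in $\Bbbk$ and at most $N/4$.

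In this paper we determine, for most curves, which of the primes allowed by these results are really bad, how many they are, and how close they come to the bound. Fix $\eps>0$. We say that a statement holds for \emph{almost all} elements of a finite set attached to $A$ if the proportion of exceptions is
\[
O\big(\exp(-c\log\Delta/\log\log\Delta)\big),
\]
where $c>0$ and the implied constant depend only on $\eps$. Our first result says that the necessary condition of \cite{BYY} is almost always sufficient up to $\Delta^{1/2}$, and not beyond.

\begin{theorem}\label{thm:threshold}
Let $A$ be as above, and let $p\nmid\Delta$ be a prime which is inert in $\Bbbk$.
\begin{enumerate}
\item If $p\le\Delta^{1/2-\eps}$, then almost all $C\in\calC(A)$ have stable bad reduction at $p$.
\item The proportion of $C\in\calC(A)$ with stable bad reduction at $p$ is $O_\eps(\Delta^{1/2+\eps}/p)$.
\end{enumerate}
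\end{theorem}

The results quoted above give $1\le|S(C)|\ll\Delta/\log\Delta$. Our second result identifies the true exponent. Like the first, it involves no condition on $\Bbbk$, on the conductors, or on zeros of $L$-functions.

\begin{theorem}\label{thm:number}
Every $C\in\calC(A)$ satisfies $|S(C)|\ll\Delta^{1/2}$, with an absolute constant. Almost all $C\in\calC(A)$ satisfy $|S(C)|\ge\Delta^{1/2-\eps}$.
\end{theorem}

The third result sharpens the bound $N/4$ for almost all curves, and shows that the sharpened bound is optimal.

\begin{theorem}\label{thm:largest}
\begin{enumerate}
\item For almost all $C\in\calC(A)$, every $p\in S(C)$ with $p\nmid\Delta$ satisfies $p\le N/4-\Delta^{2/3-\eps}/t$.
\item There is a set of integers of density zero, depending only on $\eps$, such that for every $A$ with $\Delta$ outside this set, almost all $C\in\calC(A)$ satisfy
\[
\frac N4-\Delta^{2/3+\eps}\le\max S(C)\le\frac N4-\Delta^{2/3-\eps}.
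\]
\end{enumerate}
\end{theorem}

\begin{remark}
We expect that $|S(C)|=\Delta^{1/2+o(1)}$ for every curve without exception. We do not prove this. Our lower bounds use Siegel's theorem on $L(1,\chi)$ and are not effective.
\end{remark}

For primitive quartic CM fields, the bad primes were bounded by Goren and Lauter \cite{GL07}. In the converse direction they showed that a given prime is bad for some curve with CM by each of infinitely many fields \cite{GL06}. Habegger and Pazuki \cite{HP} proved that some bad prime exists, with finitely many exceptions, for maximal orders of cyclic quartic fields with a given real subfield.

\medskip

We now outline the proofs. A curve in $\calC(A)$ has a positive definite ternary lattice $\calP$ of special endomorphisms. By the intersection formula of \cite{BYY}, the set $S(C)$ is governed by the factorizations of the integers $n(x)=N(\frac14-Q(x))$, where $x$ runs through $O(\Delta^{1/2})$ short vectors of the dual lattice. A given integer is in general represented by very few of the lattices. We therefore need a local-global principle for \emph{sets} of integers, valid as soon as the expected number of representations is $\Delta^\eps$.

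To obtain it we follow Linnik's method \cite{Lin}, in the form given by Ellenberg, Michel, and Venkatesh \cite{EMV}. They combine an upper bound for pairs of vectors with the expansion of the Hecke graph at one fixed split prime. Our pair bound concerns vectors of different lengths. It comes from the P\'olya--Vinogradov inequality, whose range matches the threshold $\Delta^{1/2}$. No fixed split prime is available to us, since $\Delta$ may be divisible by all small primes, and paths at a large prime do not give a power saving. We use instead cubes whose directions belong to different primes. The probability that a cube avoids a given set is then essentially squared with each new direction, until the spectral gap takes over.

\begin{example}
For $\Delta=163$ there are seven curves, and all primes up to $\Delta/4$ are inert. According to the table in \cite[Section 8]{BYY}, the numbers of curves which are bad at $2,3,5,\dots,37$ are $7,7,7,5,5,4,4,3,4,3,2,1$.
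\end{example}

In Section \ref{sect:cm} we translate the problem into one about lattices. Section \ref{sect:moments} estimates the first two moments of their representation numbers, and Section \ref{sect:cubes} proves the local-global principle. Section \ref{sect:norms} supplies the integers to which it is applied. The three theorems are proved in Section \ref{sect:proofs}.

Throughout, $\eps<1/10$ and $\Delta$ is large in terms of $\eps$. Every $o(1)$ refers to $\Delta\to\infty$ and is uniform in all data other than $\eps$. We often use that $c^{\omega(m)}$ and $\tau(m)^c$ are $\Delta^{o(1)}$ for fixed $c>0$ and $0<m\le\Delta^{O(1)}$. We put $\chi=(\frac{-\Delta}{\cdot})$ and $\rho(m)=\sum_{d\mid m}\chi(d)\ge0$. The letters $p,q,\ell$ denote primes.

\section{Small CM points and the intersection formula}\label{sect:cm}

\subsection{Lattices attached to small CM points}
Let $L$ be $\Z^5$ with the quadratic form $Q=x_0^2+x_1x_2-x_3x_4$ and the bilinear form with $(v,v)=2Q(v)$. It is alone in its genus and has index two in its dual $L'$. Put $L^*=L'\setminus L$. For $v,v'\in L^*$ we have $Q(v)\in\frac14+\Z$ and $(v,v')\in\frac12+\Z$.

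We recall the following from \cite[Sections 2 and 3]{BYY}. Principally polarized abelian surfaces correspond to oriented negative planes in $L\otimes\mathbb R$ modulo $\Orth(L)$, and complex conjugation reverses the orientation. The plane is rational exactly if the surface is a product $A$ as above. Its intersection $\calN$ with $L$ then carries $-t$ times a primitive positive form of discriminant $-D$. The isometry class of $\calN$ does not depend on the polarization, and it determines $A$ up to complex conjugation. The group $\calN'/\calN$ has order $\Delta$, and $NQ$ is a primitive integral form of discriminant $-D$ on $\calN'$.

Let $W$ be the orthogonal complement of $\calN$ in $L_\Q$, and let $\calP=L\cap W$. This lattice is positive definite with $\det\calP\le2\Delta$. We define
\[
\calX(L)=\{x\in W:\ Q(x)\le\tfrac14,\ x+\mu\in L^*\text{ for some }\mu\in\calN'\}\subset\calP'.
\]
The class $\mu(x)\in\calN'/\calN$ is determined by $x$. The number $n(x)=N(\frac14-Q(x))$ is an integer, and $n(x)\equiv NQ(\mu(x))\pmod N$. For integers $n,n'$ we always write
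\[
a=N-4n,\qquad a'=N-4n'.
\]
Thus $a(x)=NQ(2x)$. If $n$ is prime to $\Delta$, then $\gcd(a,N)\mid4$.

\begin{lemma}\label{lem:local}
Let $\mu\in\calN'$, and suppose that $q\mid\Delta$ and $q\nmid NQ(\mu)$. Then $\mu+\calN$ does not meet $q\calN'$. Moreover, there are $z_0\in\calN_q\cap q\calN_q'$ and $c_0\in\Z_q^\times$ such that $Q(\mu+jz_0)-Q(\mu)\equiv jc_0\pmod q$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
The first claim holds because $NQ$ is constant modulo $N$ on $\mu+\calN$. It says that $(\mu,\cdot)$ does not vanish on the radical of the bilinear form on $\calN/q\calN$. If $q$ is odd or $q\mid t$, then $Q$ vanishes on this radical, and we are done.

Otherwise $q=2$, and $\calN_2$ has an orthogonal basis $z_1,z_2$ with $Q(z_1)\in\Z_2^\times$ and $Q(z_2)\in\frac D4\Z_2^\times$. The number $NQ(\mu)\equiv\frac D4(\mu,z_1)+(\mu,z_2)\pmod2$ is odd. Hence $(\mu,z_i)+Q(z_i)$ is odd for some $i$, and we take $z_0=z_i$.
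\end{proof}

\subsection{A criterion for bad reduction}
The polarized surface is a Jacobian unless some $x\in\calX(L)$ has $n(x)=0$ and $\mu(x)=0$. Suppose that it is the Jacobian of $C$. By \cite[Theorem 1.4]{BYY}, its arithmetic intersection number with the decomposable locus is a positive rational multiple of
\begin{equation}\label{eq:BYY}
-\sum_{x\in\calX(L)}\kappa_\calN\big(n(x)/N,\mu(x)\big).
\end{equation}
Here $\kappa_\calN(m,\mu)$ is a Fourier coefficient of the central derivative of the incoherent Eisenstein series of $\calN$. Each term $-\kappa_\calN$ is a non-negative rational multiple of the logarithm of a single prime. That prime divides $n(x)\Delta$ if $n(x)>0$, and it divides $\Delta$ if $n(x)=0$, see \cite[Theorem 4.8 and its proof, Proposition 6.4]{BYY}. The set $S(C)$ consists of the primes whose logarithms occur in \eqref{eq:BYY}, by \cite[Theorem 7.1]{BYY}.

\begin{proposition}\label{prop:criterion}
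Suppose that $\calN\subset L$ corresponds to a curve $C$.
\begin{enumerate}
\item We have $|S(C)|\le|\calX(L)|\ll\Delta^{1/2}$.
\item If $p\in S(C)$ and $p\nmid\Delta$, then $p\mid n(x)$ for some $x\in\calX(L)$ with $0<n(x)<N/4$.
\item Let $x\in\calX(L)$. If $n(x)=pm$ is prime to $\Delta$, with $\chi(p)=-1$ and $\rho(m)>0$, then $p\in S(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y_1,y_2,y_3$ be a reduced basis of $\calP$. A vector $x\in\calX(L)$ is determined by the integers $(x,y_i)$, and $|(x,y_i)|\le Q(y_i)^{1/2}$. As $Q(y_i)\ge1$ and $\prod Q(y_i)\ll\Delta$, this gives (1). For (2), note that $n(x)=N/4$ would imply $p\mid\Delta$.

In (3), put $n=n(x)$. The coefficient $\kappa_\calN$ is a non-zero multiple of the derivative at $s=0$ of a product of local Whittaker functions. At $q\mid\Delta$, the value at $s=0$ is a non-zero multiple of the density of representations of $n/N$ by $\mu(x)+\calN_q$. By Lemma \ref{lem:local} there is a nonsingular solution modulo $q$, so this density is positive. The unramified factors multiply to a constant times $L(s+1,\chi)^{-1}\sum_{d\mid n}\chi(d)d^{-s}$. This function has a simple zero at $s=0$, which comes from the factor at $p$. Hence $\kappa_\calN$ is a non-zero multiple of $\log p$.
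\end{proof}

\subsection{Families of polarizations}\label{sect:families}
Let $\calL$ be the set of $\Orth(L)$-classes of primitive embeddings $\calN\to L$. Both $\calL$ and the set of isomorphism classes of principal polarizations on $A$ map onto the set of such polarized surfaces modulo complex conjugation. The fibers have at most $12$ elements, and $S(C)$ is invariant under conjugation. So we may count exceptions in $\calL$.

Fix one embedding, and let $G=\SO(W)$ act trivially on $\calN$. Then $G=B^\times/\Q^\times$ for a definite quaternion algebra $B$. For $g\in G(\A_f)$, the lattice $gL$ is isometric to $L$ and contains $\calN$ primitively. Let $\calK\subset G(\A_f)$ be the stabilizer of $L$. Let $G^+$ be the subgroup generated by $G(\Q)$, $\calK$, and the elements of reduced norm one. It is the common kernel of the characters $\eta\circ\Nrd$, for $\eta$ in a group of real Dirichlet characters modulo $8\Delta$. So it is normal of index $\Delta^{o(1)}$.

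We call $\calF=G(\Q)\bs G^+/\calK$ a \emph{family}, and regard its elements as the lattices $gL$. The map $\calF\to\calL$ is at most two-to-one, and the images of the families partition $\calL$. It is therefore enough to prove our statements in each family. Haar measure induces a probability measure $\mathbb P$ on $\calF$, with expectation $\E$. Finite subgroups of $G(\Q)$ have bounded order, so $\mathbb P$ agrees with the uniform measure up to bounded factors. From now on we fix $\calF$, and $L$ also denotes a variable element of it.

\section{Moments of representation numbers}\label{sect:moments}

\subsection{Primitive embeddings}
The following lemma is a standard consequence of Siegel's mass formula.

\begin{lemma}\label{lem:mass}
Let $\Lambda$ be an even lattice of signature $(j-2,2)$, where $2\le j\le4$, with determinant $d\le\Delta^{O(1)}$. It has at most $d^{(4-j)/2}\Delta^{o(1)}$ classes of primitive embeddings into $L$. If $j\le3$ and $\Lambda\subset L$ is primitive, then the lattices $hL$ with $h\in\SO(\Lambda^\perp)(\A_f)$ give at least $d^{(4-j)/2}\Delta^{-o(1)}$ classes.
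\end{lemma}

\begin{proof}
For $j=4$ the orthogonal complement is $\Z y$ with $(y,y)\in\{d/2,2d\}$. We recover $L$ by gluing subgroups of index at most two of the discriminant groups of $\Lambda$ and $\Z y$. These subgroups are cyclic, so there are $\Delta^{o(1)}$ gluings.

For $j\le3$ the stabilizers of the embeddings have bounded order. By Siegel's formula \cite{Si}, the number of classes is $\asymp d^{(4-j)/2}\prod_q\beta_q$, where $\beta_q$ is the density of the primitive embeddings over $\Z_q$. The classes $hL$ are counted in the same way, with $\beta_q$ the density of one $\SO(L_q)$-orbit.

On tuples which are independent modulo $q$, the differential of the Gram map has cokernel killed by $2$. For odd $q$, the densities can thus be computed modulo $q$, where Witt's theorem applies. For $q=2$ they can be computed modulo a bounded power of $2$. Hence every non-zero $\beta_q$ is $\asymp1$. For $q\nmid2d$ we have $\beta_q=1+O(q^{-2})$ if $j=2$. If $j=3$, we have $\beta_q=1+\psi(q)/q+O(q^{-2})$, where $\psi$ is the non-principal character of the definite plane $\Lambda^\perp$. Finally, $L(1,\psi)=\Delta^{o(1)}$ by Siegel's theorem.
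\end{proof}

The case $\Lambda=\calN$ gives
\begin{equation}\label{eq:size}
|\calF|=\Delta^{1+o(1)}.
\end{equation}
If $L$ does not belong to a curve, there is an $x\in L^*\cap W$ with $Q(x)=\frac14$. Then $\calN\oplus\Z\,2x$ is primitive of determinant $2\Delta$. By the case $j=3$, this has probability at most $\Delta^{-1/2+o(1)}$. We can therefore disregard such $L$.

\subsection{The first moment}
Let $R_L(n)$ be the number of $x\in\calX(L)$ with $n(x)=n$. Completing the square shows that a primitive binary form of discriminant $-D$ takes the value $m$ modulo $q^k$ with density $\ll(k+1)q^{-k}\gcd(m,D,q^k)^{1/2}$. Hence
\begin{equation}\label{eq:fiber}
\#\{\mu\in\calN'/\calN:\ NQ(\mu)\equiv m\ (\mathrm{mod}\ N)\}\le t\,\gcd(m,D)^{1/2}\Delta^{o(1)}.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $0<n<N/4$ and $a\le Y\le N$. The expected number of pairs of proportional vectors $x,x'\in\calX(L)$ with $n(x)=n$ and $a(x')\le Y$ is at most
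\[
\gcd(a,D)^{1/2}\,\frac{\sqrt{tY}}{N}\,\Delta^{o(1)}.
\]
In particular, this expression with $Y=a$ bounds $\E R_L(n)$.
\end{lemma}

\begin{proof}
The primitive sublattice $\Lambda=L\cap(\calN_\Q+\Q x)$ has the form $\calN+\Z(2x/f+\mu_1)$. Here $f^2\mid a$ and $NQ(\mu_1)\equiv-a/f^2\pmod N$. Its determinant is $2ta/f^2$. For each $f$, the number of $\mu_1$ is bounded by \eqref{eq:fiber}, and each $\Lambda$ has at most $f^{-1}\sqrt{ta}\,\Delta^{o(1)}$ classes of embeddings. Since $x'\in\Z x/f$, there are at most $3f\sqrt{Y/a}$ choices for $x'$. Now divide by \eqref{eq:size}.
\end{proof}

For a lower bound we have to describe the local conditions. The projection $\calN^*$ of $L^*$ to $\calN'$ is the same for all $L\in\calF$. It is either $\calN'$ or the non-trivial coset of a subgroup of index two.

There is a $\mu_0\in\calN^*$ for which $n_0=NQ(\mu_0)$ is prime to $\Delta$. As $NQ$ is primitive, this needs an argument only at $2$, when $\Delta$ is even and $\calN^*\ne\calN'$. In that case $L^*$ contains a vector $w\in\calN_\Q$. Then $2w\in\calN$ has odd norm, so $t$ is odd and $D$ is even. Thus $NQ$ is a non-zero linear form modulo $2$, and it cannot vanish on the generating set $\calN^*$.

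Fix $\mu_0$. Since $NQ$ is negative definite, $\chi(n_0)=-1$. Let $D_0$ be the product of the odd primes dividing $D$, multiplied by $8$ if $\Delta$ is even. We call $n$ \emph{admissible} if
\[
0<n<N/4,\qquad \gcd(n,\Delta)=1,\qquad nn_0\text{ is a square modulo }D_0.
\]
Then $\chi(n)=-1$. We put $\Bbbk_n=\Q(\sqrt{-ta})$.

\begin{proposition}\label{prop:lower}
If $n$ is admissible and $\Bbbk_n$ ramifies at some prime not dividing $2\Delta$, then
\[
\E R_L(n)\ge\frac{\sqrt{ta}}N\,\Delta^{-o(1)}.
\]
\end{proposition}

\begin{proof}
For $q\mid\Delta$, consider the $z\in\calN_q^*$ with $NQ(z)\in n\Z_q^{\times2}$. They have measure $\gg1$ in $\calN_q'$. Indeed, they include $\mu_0+D_0\calN'_q$ if $q\mid D_0$, and otherwise $NQ$ is unimodular at $q$. This set is stable under $\Z_q^\times$, so $NQ(z)$ is uniformly distributed in $n\Z_q^{\times2}$. Hence at least $t\Delta^{-o(1)}$ classes $\mu\in\calN^*/\calN$ satisfy $NQ(\mu)\equiv n\pmod N$.

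Fix one of them, and choose $v_0=x_0+\mu\in L^*$. We claim that the integral polynomial
\[
\phi(y)=Q(x_0+y)-\frac{a}{4N}\qquad(y\in\calP)
\]
has a nonsingular zero modulo every prime $q$. For $q\nmid\Delta$ this holds because $\calP_q$ splits off a hyperbolic plane.

Let $q\mid\Delta$, and take $z_0$ and $c_0$ from Lemma \ref{lem:local}. As $L'$ projects onto $\calN'$ and $qL_q'\subset L_q$, there is a $y_0\in\calP_q\cap q\calP_q'$ with $y_0-z_0\in qL_q'$. On $v_0+L_q$, the function $Q$ is invariant modulo $q$ under translation by $qL_q'$. This is true also for $q=2$, since $2(v,w)$ and $4Q(w)$ are both odd for $v,w\in L^*$. Therefore
\[
\phi(y+jy_0)-\phi(y)\equiv Q(\mu+jz_0)-Q(\mu)\equiv jc_0\pmod q.
\]
So every line in the direction $y_0$ contains a zero. The gradient of $\phi$ is constant along these lines, and it remains to see that it is not identically zero. Otherwise $\calP/q\calP$ would be orthogonal to itself and to $v_0$. This is impossible for a subspace of dimension three. For odd $q$ the space $L/qL$ is non-degenerate of dimension five, and for $q=2$ the kernel of $(v_0,\cdot)$ in it is non-degenerate of dimension four. The claim follows.

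By Hensel's lemma and the theorems of Hasse--Minkowski and Witt, there are $g\in G(\A_f)$ and $x\in\calX(gL)$ with $n(x)=n$ and $\mu(x)=\mu$, such that $x$ is primitive in $g\calP'$. The lattice $\Lambda=gL\cap(\calN_\Q+\Q x)$ has determinant $2ta$ or $ta/2$. The torus $T=\SO(\Lambda^\perp)$ is $\Bbbk_n^\times/\Q^\times$. By Lemma \ref{lem:mass}, the $T(\A_f)$-orbit of $gL$ gives at least $\sqrt{ta}\,\Delta^{-o(1)}$ classes of lattices with a vector $x$.

A non-trivial character $\eta\circ\Nrd$ is trivial on $T(\A_f)$ only if $\eta$ is the character of $\Bbbk_n$. By our hypothesis, $T(\A_f)$ therefore maps onto $G(\A_f)/G^+$, and the orbit is divided equally among the $\Delta^{o(1)}$ cosets. (This is Kneser's argument for spinor genera \cite{Kn}.) We sum over $\mu$ and divide by \eqref{eq:size}.
\end{proof}

\subsection{The second moment}
For $x,x'\in\calX(L)$ we put $b(x,x')=2N(x,x')\in\Z$. The form $NQ$ on $\Z\,2x+\Z\,2x'$ is then $[a,2b,a']$.

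\begin{proposition}\label{prop:pairs}
Let $n,n'\in(0,N/4)$ be prime to $\Delta$, and let $b^2<aa'$. The expected number of pairs $x,x'\in\calX(L)$ with $n(x)=n$, $n(x')=n'$, and $b(x,x')=b$ is at most
\[
\frac{\Delta^{o(1)}}{N}\sum_{e,u}eu,
\]
where $e,u\ge1$ satisfy $e^2\mid\gcd(a,b,a')$, $u^2\mid t$, and $Du^2\mid aa'-b^2$.
\end{proposition}

\begin{proof}
Let $v,v'\in L^*$ lie over $x,x'$. The lattice $\calN+\Z\,2v+\Z(v+v')\subset L$ has determinant $c=(aa'-b^2)/D$, so $c$ is an integer. Let $\Lambda$ be its saturation. By Lemma \ref{lem:mass} and \eqref{eq:size}, it suffices to show that there are at most $teu\Delta^{o(1)}$ possibilities for $\Lambda$ inside the fixed quadratic space $\calN_\Q+\Q x+\Q x'$. Here $e$ and $u$ are the largest values allowed. Now $\Lambda$ is determined by its projection $P$ to $\Q x+\Q x'$, together with a homomorphism $\gamma:P\to\calN'/\calN$ such that $Q(\gamma y)\equiv-Q(y)\pmod1$.

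First, $(P,NQ)$ is an integral overlattice of $P_0=[a,2b,a']$. Locally we have $P_q=q^{-i}(P_{0,q}+\Z_qq^{-j}w)$, with $w$ primitive and determined projectively modulo $q^j$, and $q^{2i+2j}\mid NQ(w)$. If $q^k$ exactly divides the content of $P_0$, this places $w$ in $O(1)$ projective classes modulo $q^{\max(0,j-\lfloor k/2\rfloor)}$. The index $[P:P_0]$ divides $4(aa'-b^2)$, so there are at most $e\Delta^{o(1)}$ choices for $P$.

Next, \eqref{eq:fiber} leaves $t\Delta^{o(1)}$ choices for $\mu=\mu(x)$, and $\gamma(2x)=2\mu$. Let $q\mid\Delta$ be odd. As $a$ and $n$ are units at $q$, there are orthogonal decompositions
\[
P_q=\Z_qx\oplus\Z_qy,\qquad \calN_q'=\Z_q\mu\oplus\Z_q\nu.
\]
Here $tQ(\nu)$ is a unit, and $tQ(y)$ equals $\det\Lambda$ up to a unit, so it divides $c$. We must have $\gamma(y)=j\nu$ with $j\in\Z_q/t\Z_q$ and $tQ(\nu)j^2\equiv-tQ(y)\pmod{t\Z_q}$. This leaves $O(|u|_q^{-1})$ choices. For $q=2$ there is nothing to prove if $16\nmid N$, since the $2$-part of $\calN'/\calN$ then has bounded order. If $16\mid N$, then $a/4$ and $n$ are odd. The two decompositions then hold up to bounded index, which changes the count by a bounded factor.
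\end{proof}

\begin{corollary}\label{cor:pairs}
Let $n,n'\in(0,N/4)$ be prime to $\Delta$, and let $e_0^2$ be the largest square dividing $\gcd(a,a')$. The expected number of non-proportional pairs with $n(x)=n$ and $n(x')=n'$ is at most $e_0D^{-1}\Delta^{o(1)}$. Moreover, $\E R_L(n)^2\le D^{-1/2}\Delta^{o(1)}$.
\end{corollary}

\begin{proof}
Fix $e$ and $u$. Since $\gcd(aa',N)\mid16$, there are at most $(1+t/(eu)^2)\Delta^{o(1)}$ integers $|b|\le N$ with $e^2\mid b$ and $Du^2\mid aa'-b^2$. They contribute at most $(eu+t)N^{-1}\Delta^{o(1)}$, which gives the first claim. A contribution requires $e^4Du^2\ll N^2$, so that $eu\ll\Delta^{1/2}$. Together with Lemma \ref{lem:upper} and $\Delta^{1/2}/N=D^{-1/2}$, this gives the second.
\end{proof}

\section{Hecke cubes and a local-global principle}\label{sect:cubes}

\subsection{A general criterion}
Let $Y\le N$, and let $\calS$ be a non-empty set of admissible integers with $Y/3\le a\le Y$. We put
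\[
F(L)=\sum_{n\in\calS}R_L(n),\qquad M=|\calS|\,\frac{\sqrt{tY}}N.
\]
For $r$ prime to $2\Delta$, let $\Pi(r)$ be the expected number of pairs $x,x'\in\calX(L)$ with
\[
n(x),n(x')\in\calS,\qquad \gcd(aa',r)=1,\qquad aa'\equiv b^2\pmod r.
\]

\begin{theorem}\label{thm:cubes}
Assume the following.
\begin{enumerate}
\item[(a)] No field is equal to $\Bbbk_n$ for more than $\Delta^{-\eps}|\calS|$ elements $n\in\calS$.
\item[(b)] We have $\Pi(r)\le\Delta^{\eps/5}M^2/r$ for all $r\le\Delta^\eps$ prime to $2\Delta$.
\end{enumerate}
Then $F(L)\ge\Delta^{-\eps}M$ for almost all $L\in\calF$.
\end{theorem}

\begin{proof}
Let $\calB\subset\calF$ be the set where $F(L)<\Delta^{-\eps}M$. We estimate in two ways the probability that a random cube avoids $\calB$.

\emph{Step 1: the choice of primes.}
Put $Z=(\log\Delta)^{4/\eps}$, and let $\calQ$ be the set of primes in $[Z,2Z]$. Let $H$ be the number of primitive characters $\psi$ of conductor at most $4\Delta$ with $|\sum_{\ell\in\calQ}\psi(\ell)|\ge|\calQ|/4$. Let $j$ be minimal with $Z^j\ge16\Delta^2$. Following Linnik, we apply the large sieve \cite[Chapter 7]{IK} to the $j$-th power of this sum. It gives
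\[
H\,(|\calQ|/4)^{2j}\le2(2Z)^j\,j!\,|\calQ|^j,
\]
so that $H\le O(\log\Delta)^j=\Delta^{\eps/2+o(1)}$. We discard the $n$ for which the character of $\Bbbk_n$ is one of these, or is unramified outside $2\Delta$. By (a), at least half of $\calS$ remains. For each remaining $n$, at least a quarter of the primes in $\calQ$ split in $\Bbbk_n$ and do not divide $2\Delta a$.

Let $s$ be the largest even integer with $(2Z)^{2s}\le\Delta^\eps$. Then $s\asymp\log\Delta/\log\log\Delta$ and $Z^s=\Delta^{\eps/2+o(1)}$. We average over the subsets of $\calQ$ with $s$ elements. This yields distinct primes $\ell_1,\dots,\ell_s$ and a set $\calS_1$ of at least $\frac12\,5^{-s}|\calS|$ remaining elements, such that every $\ell_i$ has the above properties for every $n\in\calS_1$. Put $F_1(L)=\sum_{n\in\calS_1}R_L(n)$. By Proposition \ref{prop:lower},
\begin{equation}\label{eq:F1}
\E F_1\ge M\Delta^{-o(1)}.
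\end{equation}

\emph{Step 2: cubes.}
For $\ell=\ell_i$ we have $L_\ell=\calP_\ell\oplus\calN_\ell$. We identify $\calP_\ell$ with the integral $2\times2$ matrices of trace zero, equipped with a unit multiple of the determinant. Then $G(\Q_\ell)=\PGL_2(\Q_\ell)$ and $\calK_\ell=\PGL_2(\Z_\ell)$. The translates of $\calP_\ell$ are the vertices of the Bruhat--Tits tree. Let $h_i\in G^+$ be $\operatorname{diag}(\ell_i,\ell_i^{-1})$ at $\ell_i$ and trivial elsewhere. To $g\in G(\Q)\bs G^+$ we attach the cube with vertices
\[
L_\omega=g\,h_1^{\omega_1}\cdots h_s^{\omega_s}L,\qquad\omega\in\{0,1\}^s.
\]
Let $\Phi(g)$ be the number of $x\in\bigcap_\omega\calX(L_\omega)$ with $n(x)\in\calS_1$.

Given the vertex $L_0$, the cube is obtained by choosing in each of the $s$ trees, uniformly and independently, one of the $\ell_i(\ell_i+1)$ vertices at distance two. Let $x\in\calX(L_0)$ with $n(x)\in\calS_1$. As a matrix, $x$ has two eigenvalues in $\Z_{\ell_i}$ which are distinct modulo $\ell_i$. The vertices of the tree containing $x$ therefore form an apartment, and exactly two of them are at distance two. So $x$ belongs to the whole cube with probability
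\[
\beta=\prod_{i=1}^s\frac2{\ell_i(\ell_i+1)}=\frac{\Delta^{o(1)}}r,\qquad r=(\ell_1\cdots\ell_s)^2\le\Delta^\eps.
\]
The element $h_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)_{\ell_i}$ of $G^+$ interchanges $L$ and $h_iL$. Hence all vertices play the same role, and
\begin{equation}\label{eq:cond}
\E(\Phi\mid L_\omega)=\beta F_1(L_\omega)\qquad\text{for every }\omega.
\end{equation}
If $x$ and $x'$ both belong to a cube, they are simultaneously triangular modulo each $\ell_i^2$. Their Gram determinant then vanishes modulo $r$. By (b),
\begin{equation}\label{eq:second}
\E\Phi^2\le\beta\,\Pi(r)\le\beta^2M^2\Delta^{\eps/5+o(1)}.
\end{equation}

Let $\pi_i$ be the probability that none of the vertices with $\omega_{i+1}=\dots=\omega_s=0$ lies in $\calB$. By \eqref{eq:cond}, the cubes with a vertex in $\calB$ contribute at most $2^s\beta\Delta^{-\eps}M$ to $\E\Phi=\beta\,\E F_1$. By \eqref{eq:F1}, this is less than half. The Cauchy--Schwarz inequality and \eqref{eq:second} now give
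\begin{equation}\label{eq:pilow}
\pi_s\ge\frac{(\E\Phi)^2}{4\,\E\Phi^2}\ge\Delta^{-\eps/5-o(1)}.
\end{equation}

\emph{Step 3: expansion.}
Let $\varphi(g)$ be the indicator function of the event defining $\pi_{i-1}$, and put $\ell=\ell_i$. Then $\varphi$ is right $\calK_\ell$-invariant, and
\[
\pi_i=\int\varphi(g)\varphi(gh_i)\,dg=\Big\langle\varphi,\frac{T_\ell^2-\ell-1}{\ell(\ell+1)}\,\varphi\Big\rangle,
\]
where $T_\ell$ is the adjacency operator of the tree. The stabilizer of the cube attached to $g=1$ contains the diagonal units at each $\ell_j$, so it has the same reduced norms as $\calK$. It follows that $\varphi-\pi_{i-1}$, extended by zero to $G(\A_f)$, is orthogonal to all characters $\eta\circ\Nrd$. On the orthogonal complement of these characters, the eigenvalues of $T_\ell$ belong to holomorphic cusp forms of weight two, by the Jacquet--Langlands correspondence. They thus lie in $[-2\sqrt\ell,2\sqrt\ell]$. With $\theta=3/Z\le\frac12$ we obtain
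\begin{equation}\label{eq:rec}
\pi_i\le\pi_{i-1}^2+\theta\,\pi_{i-1}(1-\pi_{i-1}).
\end{equation}

Suppose that $\mathbb P(\calB)=1-\pi_0\ge(2/3)^{s/4}$. By \eqref{eq:rec}, each step multiplies $\pi_i/(1-\pi_i)$ by at most
\[
\frac{\theta+(1-\theta)\pi_{i-1}}{1+(1-\theta)\pi_{i-1}}\le\frac1{2-\theta}\le\frac23.
\]
Hence $\pi_{s/2}\le(2/3)^{s/4}\le1/Z$. From then on \eqref{eq:rec} gives $\pi_i\le4\pi_{i-1}/Z$. Therefore $\pi_s\le(4/Z)^{s/2}=\Delta^{-\eps/4+o(1)}$, contrary to \eqref{eq:pilow}. So $\mathbb P(\calB)<(2/3)^{s/4}$, as required.
\end{proof}

\subsection{Sets of multiples}
We verify the hypotheses of Theorem \ref{thm:cubes} in the full range needed for Theorem \ref{thm:threshold}.

\begin{proposition}\label{prop:multiples}
Let $k\le\Delta^{1/2-\eps}$ be $1$ or a prime not dividing $\Delta$, and put $K=N/(8k)$. Let $\calS$ be a set of at least $K\Delta^{-\eps/100}$ admissible integers $km$ with $m\le K$. Then $F(L)\ge\Delta^{1/2-\eps}/k$ for almost all $L\in\calF$.
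\end{proposition}

\begin{proof}
Note that $K\gg D^{1/2}\Delta^\eps$. If $e^2\mid a=N-4km$, then $\gcd(e^2,4k)\le8$. Put $E=\Delta^{\eps/30}$, and discard the $n$ for which $e^2\mid a$ with some $E<e\le\sqrt{8K}$. There are $O(K/E)$ of them, so at least half of $\calS$ remains. If now $n\ne n'$ and $e^2$ divides $a$ and $a'$, then $e^2\mid4k(m-m')$. Hence $e^2\le8K$, and so $e\le E$.

We apply Theorem \ref{thm:cubes} with $Y=N$ and with $\eps/2$ in place of $\eps$. Here $M=|\calS|D^{-1/2}$. The field $\Bbbk_n$ determines the squarefree part $a_0$ of $a$. The congruence $a_0j^2\equiv N\pmod k$ has at most $2(1+\sqrt N/k)\ll K\Delta^{-\eps}$ solutions with $1\le j\le\sqrt N$. This gives (a).

For (b), let $r\le\Delta^{\eps/2}$. By Lemma \ref{lem:upper} and Corollary \ref{cor:pairs}, the proportional pairs and the pairs with $n=n'$ contribute at most $KD^{-1/2}\Delta^{o(1)}\le K^2/(Dr)$ to $\Pi(r)$. By Proposition \ref{prop:pairs}, the others contribute at most
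\begin{equation}\label{eq:offdiag}
\frac{E\Delta^{o(1)}}N\sum_{u^2\mid t}u\,V(Du^2r).
\end{equation}
Here $V(\frakq)$ counts the triples with $n,n'\in\calS$, $|b|\le N$, $\gcd(aa',r)=1$, and $aa'\equiv b^2\pmod\frakq$.

If $16\nmid\frakq$, we replace $\frakq$ by its odd part. Otherwise we divide $a,a',b$ by $4$ and $\frakq$ by $16$. After this, $aa'$ is prime to $\frakq$, and
\[
V(\frakq)\le\frac1{|(\Z/\frakq\Z)^\times|}\sum_{\psi\bmod\frakq}\Big|\sum_a\psi(a)\Big|^2\,\Big|\sum_b\psi^2(b)\Big|.
\]
We estimate the $\Delta^{o(1)}$ real characters trivially. For the others, the sum over $b$ is $O(\sqrt\frakq\log\frakq)$ by the P\'olya--Vinogradov inequality. There are $O(K+K^2r/\frakq)$ pairs with $a\equiv a'\pmod\frakq$. Hence
\[
V(\frakq)\le\Big(\frac{K^2N}\frakq+K\sqrt\frakq+\frac{K^2r}{\sqrt\frakq}\Big)\Delta^{o(1)}.
\]
Since $u^2\le t$, the expression \eqref{eq:offdiag} is at most
\[
E\Delta^{o(1)}\,\frac{K^2}{Dr}\Big(1+\frac{D^{1/2}r^{3/2}}K+\frac{r^{3/2}}{\Delta^{1/2}}\Big)\le E\Delta^{o(1)}\frac{K^2}{Dr}.
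\]
As $\frac1{30}+\frac2{100}<\frac1{10}$, we get $\Pi(r)\le\Delta^{\eps/10}M^2/r$. The conclusion follows because $\Delta^{-\eps/2}M\ge\Delta^{1/2-\eps}/k$.
\end{proof}

\section{Norms and inert primes}\label{sect:norms}

We use Burgess's bound \cite{Bu} in the following form. For each $\eps>0$ there is a $\delta>0$ such that every non-principal real character $\psi$, of modulus at most $\Delta^3$ and conductor $f$, satisfies
\begin{equation}\label{eq:burgess}
\sum_{m\in J}\psi(m)\ll|J|\,\Delta^{-\delta}\qquad\text{for all intervals with }|J|\ge f^{1/4}\Delta^{\eps/3}.
\end{equation}
The imprimitive case follows from the primitive one by M\"obius inversion. Below, $\delta>0$ may decrease from line to line. Combining \eqref{eq:burgess} with Siegel's theorem is an idea of Vinogradov and Linnik; compare \cite{Po}.

\begin{lemma}\label{lem:norms}
Let $D^{1/4}\Delta^\eps\le K\le\Delta$ and $\chi(m_0)=1$. There are at least $K\Delta^{-o(1)}$ integers $m\le K$ prime to $\Delta$ such that $\rho(m)>0$ and $mm_0$ is a square modulo $D_0$.
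\end{lemma}

\begin{proof}
Let $\psi$ be a real character modulo $D_0$, restricted to the integers prime to $\Delta$. Then $\psi\rho=\psi*\psi\chi$. The conductors $f_1,f_2$ of $\psi$ and $\psi\chi$ satisfy $f_1f_2\le64D$. Indeed, an odd prime ramified in $\Bbbk$ divides just one of them, and the other odd primes of $D$ divide $D$ at least twice.

Write $K=K_1K_2$ with $K_i\ge f_i^{1/4}\Delta^{\eps/3}$, and use the hyperbola method with \eqref{eq:burgess}. If $\psi$ and $\psi\chi$ are non-principal, this gives $\sum_{m\le K}\psi(m)\rho(m)\ll K\Delta^{-\delta}$. For the two other characters we have $\psi(m_0)=1$, and the sum equals
\begin{equation}\label{eq:rho}
\sum_{\substack{m\le K\\ \gcd(m,\Delta)=1}}\rho(m)=K\,L(1,\chi)\prod_{q\mid\Delta}\Big(1-\frac1q\Big)+O(K\Delta^{-\delta}).
\end{equation}
The lemma follows from orthogonality, Siegel's theorem, and $\rho(m)\le\Delta^{o(1)}$.
\end{proof}

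Without information on the zeros of $L(s,\chi)$, we cannot show that there are enough inert primes below $\Delta^{1/2-\eps}$ to deduce Theorem \ref{thm:number} from Theorem \ref{thm:threshold}. The next lemma is a substitute.

\begin{lemma}\label{lem:inert}
Put $y_0=\Delta^{1/2-\eps}$ and $K_0=D^{1/4}\Delta^{\eps/3}$. For some $y\in[y_0,y_0K_0]$ there are at least $y(\log\Delta)^{-10}$ primes $p\le y$ with $\chi(p)=-1$.
\end{lemma}

\begin{proof}
Suppose not, and put $y_1=y_0K_0$. Most primes up to $y_1$ then have $\rho(p)=2$, so \eqref{eq:rho} gives $L(1,\chi)\gg1/\log\Delta$. In this proof let $\Lambda$ be the von Mangoldt function. By the prime number theorem,
\[
\sum_{j\le y}\chi(j)\Lambda(j)=y+O\big(y(\log\Delta)^{-9}\big)\qquad(y_0\le y\le y_1).
\]
We insert this, for $m\le K_0$, in the identity
\[
\sum_{n\le y_1}\chi(n)\log n=\sum_{mj\le y_1}\chi(m)\chi(j)\Lambda(j).
\]
By \eqref{eq:burgess}, the left side and the terms with $m>K_0$ are $O(y_1\Delta^{-\delta})$, and $\sum_{m>K_0}\chi(m)/m\ll\Delta^{-\delta}$. We obtain $L(1,\chi)\ll(\log\Delta)^{-8}$, a contradiction.
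\end{proof}

\begin{lemma}\label{lem:short}
For $\Delta$ outside a set of density zero depending only on $\eps$, the following holds for every $A$ and every family. We have $t^2\le\log\Delta$, and every prime factor of $\Delta$ is at most $N/8$. Moreover, there is a $Y=\Delta^{2/3+\eps+o(1)}$ with $Y\le3\Delta^{2/3+\eps}$ such that at least $Y\Delta^{-o(1)}$ admissible primes $p$ satisfy $Y/3\le N-4p\le Y$.
\end{lemma}

\begin{proof}
We exclude the $\Delta$ which have a square factor above $\log\Delta$, a prime factor above $\Delta/\log\Delta$, or more than $\log^2\Delta$ divisors. These have density zero. Cover the large integers by consecutive intervals $[U,U+H]$ with $H=U^{2/3+\eps}$. Fix one of them and an integer $t\ll(\log U)^{1/2}$. Put
\[
Y=\frac{3H}t,\qquad J=\Big[\frac{U-2H}{4t},\frac{U-H}{4t}\Big].
\]
For $\Delta\in[U,U+H]$ and $p\in J$ we have $Y/3\le\Delta/t-4p\le Y$. The prime number theorem and the Siegel--Walfisz theorem hold in intervals of this length, since $2/3>3/5$, see \cite{PPS}. In particular, $J$ contains $\gg H(\log U)^{-3/2}$ primes.

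Let $\psi_1,\dots,\psi_R$ be the non-principal primitive real characters of conductor at most $16U$ with $|\sum_{p\in J}\psi_i(p)|\ge H(\log U)^{-5}$. Bombieri's form of Bessel's inequality and \eqref{eq:burgess} give
\[
\frac{RH^2}{(\log U)^{10}}\le H\max_i\sum_j\Big|\sum_{m\in J}\psi_i\psi_j(m)\Big|\ll H^2(1+RU^{-\delta}).
\]
Hence $R\ll(\log U)^{10}$. By Siegel--Walfisz, each $\psi_i$ has conductor above $(\log U)^{20}$. We exclude the $\Delta\in[U,U+H]$ for which $8\Delta$ is divisible by one of these conductors, for some $t$. This removes $O(H(\log U)^{-9})$ integers. For the other $\Delta$, the claim follows by detecting admissibility with the $O(\log^2\Delta)$ real characters modulo $D_0$.
\end{proof}

\section{Bad reduction of genus two curves}\label{sect:proofs}

By Section \ref{sect:families} and the remark after \eqref{eq:size}, it suffices to prove each statement for the lattices in a family $\calF$.

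\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(1) Put $K=N/(8p)\gg D^{1/2}\Delta^\eps$. Let $\calS$ be the set of admissible integers $pm$ with $m\le K$ and $\rho(m)>0$. Since $\chi(pn_0)=1$, Lemma \ref{lem:norms} (with $\eps/2$) gives $|\calS|\ge K\Delta^{-o(1)}$. By Proposition \ref{prop:multiples}, almost every $L$ has a vector $x\in\calX(L)$ with $n(x)\in\calS$. Then $p\in S(C)$ by Proposition \ref{prop:criterion}(3).

(2) By Proposition \ref{prop:criterion}(2) and Lemma \ref{lem:upper}, the probability that $p\in S(C)$ is at most
\[
\sum_{0<m<N/4p}\E R_L(pm)\le\frac{\Delta^{1/2+o(1)}}N\sum_{0<m<N/4p}\gcd(4m,D)\le\frac{\Delta^{1/2+o(1)}}p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:number}]
The upper bound is Proposition \ref{prop:criterion}(1). For the lower bound, take $y$ from Lemma \ref{lem:inert}. Then $N/(8y)\ge D^{1/4}\Delta^{\eps/2}$. Let $\calS$ be the set of admissible integers $n=pm$ with
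\[
\chi(p)=-1,\qquad \Delta^{1/2-2\eps}\le p\le y,\qquad m\le N/(8y),\qquad\rho(m)>0.
\]
Here $p$ is determined by $n$, as the only inert prime with odd exponent. Lemmas \ref{lem:norms} and \ref{lem:inert} give $|\calS|\ge N\Delta^{-o(1)}$. We discard the $O(N\Delta^{-\eps})$ elements for which $e^2\mid a$ with some $e>\Delta^\eps$. By Proposition \ref{prop:multiples} with $k=1$, we have $F(L)\ge\Delta^{1/2-\eps}$ for almost all $L$. Each vector counted by $F(L)$ gives a prime in $S(C)$.

It remains to bound the repetitions. Let $F_p(L)$ count those vectors which give the prime $p$. Each $n\in\calS$ shares its prime with at most $N\Delta^{-1/2+2\eps}=D^{1/2}\Delta^{2\eps}$ elements $n'$. Lemma \ref{lem:upper} and Corollary \ref{cor:pairs} yield
\[
\E\sum_pF_p(L)^2\le N\Big(D^{-1/2}+D^{1/2}\Delta^{2\eps}\,\frac{\Delta^\eps}D\Big)\Delta^{o(1)}\le\Delta^{1/2+3\eps+o(1)}.
\]
So $\sum_pF_p(L)^2\le\Delta^{1/2+4\eps}$ for almost all $L$. By the Cauchy--Schwarz inequality, almost all curves have
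\[
|S(C)|\ge\frac{F(L)^2}{\sum_pF_p(L)^2}\ge\Delta^{1/2-6\eps}.
\]
We conclude by replacing $\eps$ with $\eps/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:largest}]
(1) Put $Y_0=4\Delta^{2/3-\eps}/t$, which is less than $N/2$. Suppose that $p\in S(C)$, $p\nmid\Delta$, and $N-4p<Y_0$. Then $p>N/8$, so Proposition \ref{prop:criterion}(2) gives an $x$ with $n(x)=p$. By Lemma \ref{lem:upper}, the probability that this happens for some $p$ is at most
\[
Y_0\,\frac{\sqrt{tY_0}}N\,\Delta^{o(1)}=\Delta^{-3\eps/2+o(1)}.
\]

(2) Let $\Delta$ and $Y$ be as in Lemma \ref{lem:short}. The upper bound follows from (1), applied with $\eps/2$, and from the first assertions of that lemma. For the lower bound, let $\calS$ be the set of admissible primes with $Y/3\le a\le Y$. As $t=\Delta^{o(1)}$, we have
\[
M=Y^{3/2}\Delta^{-1+o(1)}=\Delta^{3\eps/2+o(1)}.
\]
We check the hypotheses of Theorem \ref{thm:cubes}. Each field $\Bbbk_n$ occurs at most $\sqrt Y$ times, which gives (a). Let $r\le\Delta^\eps$. By Lemma \ref{lem:upper}, the proportional pairs contribute at most $M\Delta^{o(1)}\le M^2/r$ to $\Pi(r)$.

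For the other pairs we use Proposition \ref{prop:pairs}, in which $u=\Delta^{o(1)}$. Write $(a,b,a')=e^2(a_1,b_1,a_1')$. Since $\gcd(e,r)=1$ and $\gcd(e^4,D)\mid16$, the number $16(a_1a_1'-b_1^2)$ is a positive multiple of $Dr$. There are $O(Y^2/(e^4Dr))$ choices for this multiple and $O(Y/e^2)$ choices for $b_1$. They determine $a_1$ and $a_1'$ up to $\Delta^{o(1)}$ possibilities. Summing over $e$, we find
\[
\Pi(r)\le\frac{M^2}r+\frac{Y^3\Delta^{o(1)}}{NDr}\le\frac{M^2\Delta^{o(1)}}r.
\]
Thus (b) holds, and almost every $L$ has a vector $x\in\calX(L)$ with $n(x)=p\in\calS$. Admissible primes are inert, so $p\in S(C)$ by Proposition \ref{prop:criterion}(3). Finally, $N/4-p\le Y/4\le\Delta^{2/3+\eps}$.
\end{proof}

\begin{thebibliography}{GRV}

\bibitem[BYY]{BYY} J.~H.~Bruinier, T.~Yang, and P.~Yu, \emph{Bad reduction of genus two curves with complex multiplication}, arXiv preprint, September 2026.

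\bibitem[Bu]{Bu} D.~A.~Burgess, \emph{On character sums and $L$-series. II}, Proc. London Math. Soc. (3) 13 (1963), 524--536.

\bibitem[EMV]{EMV} J.~S.~Ellenberg, P.~Michel, and A.~Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, in: Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013, 119--185.

\bibitem[GL06]{GL06} E.~Z.~Goren and K.~E.~Lauter, \emph{Evil primes and superspecial moduli}, Int. Math. Res. Not. (2006).

\bibitem[GL07]{GL07} E.~Z.~Goren and K.~E.~Lauter, \emph{Class invariants for quartic CM fields}, Ann. Inst. Fourier 57 (2007), 457--480.

\bibitem[GRV]{GRV} E.~Lorenzo Garc\'ia, C.~Ritzenthaler, and F.~Rodr\'iguez Villegas, \emph{An arithmetic intersection for squares of elliptic curves with complex multiplication}, arXiv:2412.08738.

\bibitem[HP]{HP} P.~Habegger and F.~Pazuki, \emph{Bad reduction of genus $2$ curves with CM jacobian varieties}, Compos. Math. 153 (2017), 2534--2576.

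\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Kn]{Kn} M.~Kneser, \emph{Darstellungsma{\ss}e indefiniter quadratischer Formen}, Math. Z. 77 (1961), 188--194.

\bibitem[Lin]{Lin} Yu.~V.~Linnik, \emph{Ergodic properties of algebraic fields}, Springer, 1968.

\bibitem[PPS]{PPS} A.~Perelli, J.~Pintz, and S.~Salerno, \emph{Bombieri's theorem in short intervals}, Ann. Scuola Norm. Sup. Pisa (4) 11 (1984), 529--539.

\bibitem[Po]{Po} P.~Pollack, \emph{Bounds for the first several prime character nonresidues}, Proc. Amer. Math. Soc. 145 (2017), 2815--2826.

\bibitem[Si]{Si} C.~L.~Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen II}, Ann. of Math. 37 (1936), 230--263.

\end{thebibliography}

\end{document}
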